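\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Grothendieck pairs in right angled groups]{Finitely presented Grothendieck pairs in right angled Coxeter and Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

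\begin{abstract}
We construct a right angled Coxeter group with infinitely many pairwise non-isomorphic finitely presented subgroups whose inclusions induce isomorphisms of profinite completions. Thus a Coxeter group need not be profinitely rigid among finitely presented residually finite groups, which answers a question of Corson, Hughes, M\"oller and Varghese. We prove the same result for right angled Artin groups. Along the way we obtain a Rips-type construction inside finite index subgroups of right angled groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1970 A. Grothendieck \cite{Gro} asked whether a homomorphism between finitely presented residually finite groups must be an isomorphism if it induces an isomorphism of profinite completions. V. Platonov and O. Tavgen' \cite{PT} found a finitely generated counterexample inside the direct square of a free group. The original question was answered negatively by M. Bridson and F. Grunewald \cite{BG}, and Bridson \cite{Bri} later showed that one group can contain infinitely many non-isomorphic counterexamples.

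\begin{df}
Let $G$ be a finitely presented residually finite group. We call $H\leqslant G$ a \emph{Grothendieck subgroup} if the inclusion induces an isomorphism $\widehat H\to\widehat G$. The group $G$ is \emph{profinitely rigid} in a class $\mathcal C$ if every residually finite group $H\in\mathcal C$ with $\widehat H\cong\widehat G$ is isomorphic to $G$.
\end{df}

We are interested in Coxeter groups and right angled Artin groups, always of finite rank. R. Kropholler and G. Wilkes \cite{KW} proved that right angled Artin groups are distinguished from each other by their finite quotients, and that so are right angled Coxeter groups. More generally, right angled Coxeter groups are profinitely rigid among all Coxeter groups, by a theorem of S. Corson, S. Hughes, P. M\"oller and O. Varghese \cite[Thm. 3.8]{CHMV}, and right angled Artin groups are profinitely rigid among all Artin groups, by a theorem of Z. Liu \cite[Thm. 5.1]{Liu}.

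Rigidity fails in the class of finitely generated groups. Using the method of Platonov and Tavgen', the authors of \cite{CHMV} found right angled Coxeter groups that share their completion with infinitely many finitely generated residually finite groups. They left open the following question \cite[Sec. 1]{CHMV}: \emph{is every Coxeter group profinitely rigid among finitely presented groups?}

Finite presentability makes a real difference here. Bridson, A. Reid and R. Spitler \cite{BRS} constructed groups that are profinitely rigid among finitely presented groups but not among finitely generated ones. Moreover, finitely presented subgroups of direct products of free groups are profinitely closed \cite{BW}, so a proper Grothendieck subgroup of such a product is never finitely presented. Our main result answers the question negatively.

\begin{thmA}
There is a right angled Coxeter group that contains infinitely many pairwise non-isomorphic finitely presented Grothendieck subgroups.
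\end{thmA}

The same proof settles the corresponding problem for right angled Artin groups.

\begin{thmB}
There is a right angled Artin group that contains infinitely many pairwise non-isomorphic finitely presented Grothendieck subgroups.
\end{thmB}

Together with the rigidity results of \cite{CHMV,Liu}, these theorems yield

\begin{cor}
There are finitely presented residually finite groups that have the profinite completion of a right angled Coxeter (resp. Artin) group, but are not isomorphic to any Coxeter (resp. Artin) group.
\end{cor}

The ambient groups in Theorems A and B split as direct products, like those in \cite{PT,BG,Bri}. We use this splitting only to tell the subgroups apart. Recall that a graph, or the associated right angled group, is \emph{irreducible} if the complement graph is connected.

\begin{thmC}
There are an irreducible right angled Coxeter group and an irreducible right angled Artin group, each of which has a finitely presented Grothendieck subgroup of infinite index.
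\end{thmC}

The examples in \cite{BG,Bri} rely on the Rips construction \cite{Rips}, which maps a hyperbolic group onto a given finitely presented group with finitely generated kernel. This hyperbolic group can be taken to embed virtually in a right angled Artin group \cite{HW}. It cannot simply be replaced by one, because a non-trivial finitely generated normal subgroup of an irreducible right angled Artin group has virtually abelian quotient \cite{CL}. We carry out a Rips-type construction in a \emph{finite index} subgroup of a right angled group, namely a point stabilizer for an action on strings of bits. To get rid of the finite index, we hide each bit in a copy of a group $Q$ that has no finite quotients. The result is an action on a power of $Q$ in which every coordinate is driven by a Rips-type construction using the bits of the other coordinates. The graphs involved are very large, and the method says nothing about small groups such as $\mathbb F_2\times\mathbb F_2$.

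Section \ref{S:prelim} collects the general tools. We build $Q$ in Section \ref{S:Q} and give the Rips-type construction in Section \ref{S:rips}. The right angled group $G$ and its subgroup $H$ are defined in Section \ref{S:graph}. In Sections \ref{S:fp} and \ref{S:prof} we show that $H$ is finitely presented and that it is a Grothendieck subgroup. The three theorems are deduced in Section \ref{S:proofs}.

\section{Preliminaries}\label{S:prelim}

\subsection{Right angled groups and partial actions}
We treat the \emph{Artin case} and the \emph{Coxeter case} in parallel. For a finite simplicial graph $\Gamma$, the \emph{right angled group} $G_\Gamma$ is generated by $V\Gamma$, subject to the relations $[v,w]=1$ for adjacent $v,w$ and, in the Coxeter case, $v^2=1$ for all $v$. A subset $W\subseteq V\Gamma$ generates the right angled group $G_W$ of the full subgraph on $W$. Conjugates of the subgroups $G_W$ are called \emph{parabolic}. Right angled groups are residually finite. They will act on sets on the right.

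A \emph{partial action} of $\Gamma$ on a set $\Omega$ assigns to each vertex $v$ a \emph{domain} $\Omega_v\subseteq\Omega$ and a permutation of $\Omega$ that fixes every point outside $\Omega_v$. We require that these permutations define an action of $G_\Gamma$, and that adjacent vertices preserve each other's domains. Unless stated otherwise, $\Omega_v=\Omega$.

The \emph{complex} $X$ of the partial action has vertex set $\Omega$ and an edge $(x,v)$ from $x$ to $xv$, labelled $v$, for each $x\in\Omega_v$. It has a square with boundary label $[v,w]$ for all adjacent $v,w$ and $x\in\Omega_v\cap\Omega_w$. In the Coxeter case it also has a disc with boundary label $v^2$ for each $x\in\Omega_v$. For $W\subseteq V\Gamma$, we denote by $X(W)$ the subcomplex consisting of $\Omega$ and the cells whose labels lie in $W$.

\begin{lemma}\label{lem:inj}
Reading labels embeds $\pi_1(X,x)$ into the stabilizer of $x$ in $G_\Gamma$.
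\end{lemma}

\begin{proof}
Let $X^+\supseteq X$ be the complex obtained by enlarging all domains to $\Omega$. It covers the presentation complex of $G_\Gamma$, and $\pi_1(X^+,x)$ is the stabilizer of $x$. The additional edges are loops. When they are collapsed, the boundary of each additional $2$-cell becomes a point or an edge followed by its reverse. Hence $X$ is a retract of $X^+$.
\end{proof}

\begin{lemma}\label{lem:collapse}
Let $V\Gamma=W\sqcup W'$, where every vertex of $W'$ has domain $\Omega$ and is adjacent to every vertex of $W$. Suppose that all components of $X(W)$ are simply connected, and let $\overline\Omega$ be the set of these components. Then the components of $X$ correspond to the orbits of $G_{W'}$ on $\overline\Omega$, and their fundamental groups are isomorphic to the corresponding stabilizers.
\end{lemma}

\begin{proof}
The first claim is clear. Deleting the letters of $W$ maps $\pi_1(X,x)$ onto the stabilizer in $G_{W'}$ of the component of $x$ in $X(W)$. Using squares, any loop can be homotoped to a path in $X(W')$ followed by a path in $X(W)$. If the loop is in the kernel, the first path is a null-homotopic loop. The second is then a loop in $X(W)$, so it is null-homotopic too.
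\end{proof}

\subsection{Finite presentability}
Call a complex \emph{$0$-finite} if it has finitely many components. Call it \emph{$1$-finite} (resp. \emph{$2$-finite}) if, in addition, their fundamental groups are finitely generated (resp. finitely presented).

\begin{lemma}\label{lem:union}
Let $n\le 2$, and let $X$ be the union of finitely many subcomplexes. If every intersection of $q$ of them is $(n+1-q)$-finite for $1\le q\le n+1$, then $X$ is $n$-finite.
\end{lemma}

\begin{proof}
This is clear for $n=0$. For $n\geq1$, van Kampen's theorem shows that a union of two $n$-finite complexes with $(n-1)$-finite intersection is $n$-finite. Now use induction on $n$ and on the number of subcomplexes $X_1,\dots,X_k$, noting that the subcomplexes $X_i\cap X_k$, $i<k$, satisfy the hypothesis for $n-1$.
\end{proof}

We shall also use the Asymmetric 1-2-3 Theorem of Bridson, J. Howie, C. Miller and H. Short.

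\begin{thm}[\cite{BHMS}]\label{thm:123}
Let $f_i\colon G_i\to\Lambda$, $i=1,2$, be epimorphisms from finitely presented groups onto a group of type $F_3$. If $\ker f_1$ is finitely generated, then the fibre product $\{(g_1,g_2)\mid f_1(g_1)=f_2(g_2)\}$ is finitely presented.
\end{thm}

\subsection{Groups without finite quotients}
Part (b) of the next lemma is the mechanism behind the argument of \cite{PT}.

\begin{lemma}\label{lem:nofin}
Let $Q$ be a group with no non-trivial finite quotients and with $H_2(Q;\Z)=0$.
\begin{itemize}
\item[(a)] Let $\psi$ be a function from $Q$ to a finite group $\Phi$. Suppose that for each $\lambda$ in a generating set of $Q$ there are $g,g'\in\Phi$ with $\psi(x\lambda)=g\psi(x)g'$ for all $x\in Q$. Then $\psi$ is constant. The same holds with $\psi(\lambda x)$ in place of $\psi(x\lambda)$.
\item[(b)] If $M$ is a finite normal subgroup of a group $E$ and $E/M\cong Q$, then $E=M\times Q'$ for some subgroup $Q'$.
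\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $Q$ acts by translations on the finite set of functions $\{g\psi g'\mid g,g'\in\Phi\}$, and this action must be trivial.

(b) The centralizer of $M$ has finite index in $E$, so it maps onto $Q$. It is a central extension of $Q$, which splits because $H_1(Q;\Z)=H_2(Q;\Z)=0$.
\end{proof}

\section{A factorized group without finite quotients}\label{S:Q}

The group constructed here follows the cyclic pattern of G. Higman's group \cite{Hig}, with semidirect products in place of Baumslag--Solitar groups.

\begin{prop}\label{prop:Q}
There is an infinite group $Q$ with subgroups $A$, $B$, $Z$ such that
\begin{itemize}
\item[(a)] $Q$ is of type $F_3$, has no non-trivial finite quotients, and $H_2(Q;\Z)=0$;
\item[(b)] $Z$ is a non-trivial finite elementary abelian $2$-group, central in $Q$, and the product map $A\times B\times Z\to Q$ is a bijection;
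\item[(c)] $A$ and $B$ are right angled Coxeter groups that together generate $Q$, and each has a finite index subgroup that is a right angled Artin group.
\end{itemize}
\end{prop}

\begin{proof}
Let $K=(\Z/2)^3$, let $N$ be the free product of $12$ copies of $K$, and let $M=N\times N$. The finite group $\Sigma=(\GL(K)\wr S_{12})\wr\Z/2$ acts on $M$ in the natural way. The group $D=M\rtimes\Sigma$ is generated by $11$ involutions: one element of $K$, six elementary matrices in one copy of $\GL(K)$, three involutions generating one copy of $S_{12}$, and the interchange of the two copies of $N$. Hence there is an epimorphism $N\to D$ that kills the last free factor. Let $M$ act on itself through
\[
M\to N\to D\to\Aut(M),
\]
where the first map is the projection to the first factor and the last is conjugation.

Take copies $M_i$ of $M$ for $i\in\Z/4$, and use this action to form $R_i=M_{i+1}\rtimes M_i$. Set
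\[
U=R_0*_{M_1}R_1,\qquad U'=R_2*_{M_3}R_3 .
\]
The subgroups $M_0$ and $M_2$ are transversals for the amalgamated subgroup in each case. By the normal form theorem, they generate $A=M_0*M_2$ in both $U$ and $U'$, and $U=AM_1$, $U'=AM_3$ with unique factorization. Put $\overline Q=U*_AU'$. For the same reason, $M_1$ and $M_3$ generate $B=M_1*M_3$ in $\overline Q$, and $\overline Q=AB$ with unique factorization. All these groups are of type $F_\infty$.

\smallskip
\noindent\textbf{Finite quotients.}
For a finite group, let $\nu$ count its non-abelian composition factors. In a finite quotient of $\overline Q$, let $\overline M_i$ be the image of $M_i$, and $\overline N_i$ the image of its first direct factor. The action of $D$ descends to $\overline M_{i+1}$, and the image $\overline D_i$ of $D$ in $\Aut(\overline M_{i+1})$ is a quotient of $\overline N_i$. The group $\overline M_{i+1}$ is a central product of two copies of $\overline N_{i+1}$, and $\overline D_i$ contains all its inner automorphisms. Therefore
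\[
\nu(\overline N_i)\ge\nu(\overline D_i)\ge\nu(\overline M_{i+1})=2\nu(\overline N_{i+1})\qquad\text{for all }i\in\Z/4 .
\]
So all these numbers vanish, and $\overline D_i$ is solvable. Each copy of the perfect group $\GL(K)$ must then act trivially on $\overline M_{i+1}$, which forces every copy of $K$ to have trivial image. Thus $\overline Q$ has no non-trivial finite quotients.

\smallskip
\noindent\textbf{Second homology.}
Homology has integer coefficients unless indicated otherwise. The group $H_1(M)$ is a sum of copies of $K$. The group $H_2(M)$ is a sum of copies of $\bigwedge^2K\cong K^*$ and of tensor products of two different copies of $K$. The copies of $\GL(K)$ act independently, so the $D$-coinvariants of $H_1(M)$ and $H_2(M)$ vanish. Hence $M_{i+1}\to R_i$ induces zero on $H_1$ and $H_2$, and the spectral sequence of the split extension $R_i$ gives
\[
H_1(R_i)=H_1(M_i),\qquad H_2(R_i)=H_2(M_i)\oplus\Theta,\qquad \Theta=H_1(M;H_1(M)).
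\]
The Mayer--Vietoris sequence now gives $H_1(U)=H_1(M_0)$ and $H_2(U)=H_2(M_0)\oplus\Theta^2$, with $M_2\to U$ inducing zero in both degrees. The same holds for $U'$ with $M_0$ and $M_2$ interchanged. Applying the sequence once more, we get $H_2(\overline Q)\cong\Theta^4$.

The group $\Theta$ is a finite elementary abelian $2$-group. It has $H_1(N;H_1(M))$ as a direct summand, and this contains $K\otimes H_1(M)$ because the last free factor of $N$ acts trivially. So $\Theta\ne0$.

\smallskip
\noindent\textbf{The group $Q$.}
Let $Q$ be the universal central extension of the perfect group $\overline Q$, with kernel $Z\cong\Theta^4$. Then $H_1(Q)=H_2(Q)=0$, and (a) follows. The restriction of the extension class to $M_i$ is a $D$-invariant element of $H^2(M;Z)$. This group is an extension of $\Hom(H_2(M),Z)$ by $\Ext(H_1(M),Z)\cong\Hom(H_1(M),Z)$, and neither has non-zero invariants. So the extension splits over each $M_i$, and hence over $A$ and $B$. Lifting $A$ and $B$ to $Q$ gives (b).

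The lifts generate $Q$, because $Q$ is perfect and $Z$ is central. Both are isomorphic to the right angled Coxeter group $M*M$. Let $N_0$ be the kernel of the map $N\to K$ that is the identity on each free factor; it is free of finite rank. By the Kurosh theorem, the kernel of the induced map $M*M\to K\times K$ is a free product of finitely many copies of $\Z$ and of $N_0\times N_0$. This is a right angled Artin group, which proves (c).
\end{proof}

We fix this group $Q$ and write $P=BZ\cong B\times Z$. Choose a homomorphism $\beta\colon Z\to\Z/2=\{0,1\}$ and an element $t\in Z$ with $\beta(t)=1$. Extend $\beta$ to a function on $Q$ by $\beta(abz)=\beta(z)$, and call $\beta(x)$ the \emph{bit} of $x$. Then
\begin{equation}\label{eq:bit}
\beta(axp)=\beta(x)+\beta(p)\qquad\text{for all }a\in A,\ x\in Q,\ p\in P .
\end{equation}

\section{A Rips-type construction}\label{S:rips}

The generators in this section are modelled on the controlled gates of reversible computing \cite{Tof}. The proof of finite generation is related to Bestvina--Brady Morse theory \cite{BB}, and to its use by K. Jankiewicz, S. Norin and D. Wise \cite{JNW} to make right angled Coxeter groups fibre virtually over $\Z$.

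A finite subset $S=S^{-1}$ of a group $\Lambda$, containing $1$, is \emph{good} if $\Lambda$ is presented by the generators $S$ and the relations $\lambda\mu=\nu$ that hold among them. In a finitely presented group all sufficiently large balls are good.

Let $L$ be a finite set, and let $e_s$, $s\in L$, be the standard basis of $\{0,1\}^L=(\Z/2)^L$. For a function $p\colon\{0,1\}^L\to\Lambda$ and $s\in L$, define an involution of $\Lambda\times\{0,1\}^L$ by
\[
u(p,s)\colon\ (x,y)\mapsto\bigl(x\,p(y)^{-1}p(y+e_s),\ y+e_s\bigr).
\]
We call $p(y)^{-1}p(y+e_s)$ its \emph{weight} at $y$, and $s$ its \emph{clock}. It is conjugate to the \emph{plain flip} $u(1,s)$ by the map $(x,y)\mapsto(xp(y),y)$. Consequently,
\begin{equation}\label{eq:gauge}
\begin{gathered}
u(p,s)\text{ commutes with }u(p,s')\text{ for all }s,s'\in L;\\
u(p'p,s)=u(p,s)\text{ if $p'$ does not depend on $y_s$.}
\end{gathered}
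\end{equation}

A \emph{pattern} $\pi$ is a function from a subset $\dom\pi\subseteq L$ to $\{0,1\}$, and $|\pi|$ is the size of $\dom\pi$. We write $[\pi]$ for the function of $y$ that equals $1$ if $y$ extends $\pi$ and $0$ otherwise. Symbols such as $[y_a=\alpha]$ have the analogous meaning.

\begin{df}\label{df:gate}
Let $r\ge3$. A \emph{gate of rank $r$ over $S$} is given by data of one of two kinds. In both, $h\colon\{0,1\}\to S$ is a function, $\pi$ is a pattern and $s\in\dom\pi$.
\begin{itemize}
\item A \emph{basic} gate has $|\pi|=r$ and a coordinate $l\notin\dom\pi$. It acts as $u(p,s)$, where $p(y)=h(y_l)^{[\pi]}$.
\item An \emph{auxiliary} gate has $|\pi|=r-1$, distinct coordinates $l,a,a'\notin\dom\pi$, and $\varepsilon,\alpha,\alpha'\in\{0,1\}$. It acts as $u(p'p,s)$, where
\[
p(y)=h(y_l)^{[\pi][y_a=\alpha]},\qquad p'(y)=h(\varepsilon)^{-[\pi][y_l=\varepsilon][y_{a'}=\alpha']} .
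\]
\end{itemize}
Gates with different data are regarded as different. The \emph{support} $\supp u$ of a gate $u$ is the set of the $r+1$ or $r+2$ coordinates named in its data. Its \emph{selectors} are the elements of $\dom\pi-\{s\}$.

A pattern $\delta$ \emph{silences} $u$ if $\dom\delta\subseteq\supp u-\{s\}$, $|\delta|\le3$, and $u$ has weight $1$ at every $y$ extending $\delta$.
\end{df}

Each selector $i$ gives a silencing pattern of size one, namely $y_i\ne\pi(i)$. For any pattern $\sigma$ of size $r+1$, any $s\in\dom\sigma$ and any $\lambda\in S$, some basic gate with support $\dom\sigma$ acts as $u(\lambda^{[\sigma]},s)$.

For an auxiliary gate we have $p'p=pp'$. So by \eqref{eq:gauge} it commutes with $u(p,a)$ and $u(p',a')$, both of which are actions of basic gates.

Now let $\Lambda=\Lambda_1\times\dots\times\Lambda_n$, $n\ge1$, with good sets $S_j\subseteq\Lambda_j$. Let $r\ge3$ and $|L|\ge2r+4$. Suppose that a finite graph $\Delta$ acts on $\Lambda\times\{0,1\}^L$, with full domains, so that:
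\begin{itemize}
\item[(R1)] all gates of rank $r$ over $S_1,\dots,S_n$ are vertices of $\Delta$, and two of them are adjacent whenever they commute;
\item[(R2)] every other vertex, called \emph{idle}, acts as the identity of $\Lambda$ times a permutation of $\{0,1\}^L$, and is adjacent to all gates whose supports avoid a certain set of at most $r+3$ coordinates.
\end{itemize}
Let $Y$ be the finite complex of the induced action on $\{0,1\}^L$. Its edges have weights in $\Lambda$; idle edges have weight $1$, and reversing an edge inverts its weight. Multiplying weights defines a homomorphism $\omega\colon\pi_1(Y)\to\Lambda$. An edge $(y,u)$ is \emph{quiet} if $u$ is idle or $y$ extends a pattern that silences $u$. The quiet edges form a subgraph $Y_0$. It is connected and contains all vertices of $Y$, as the gates with $h\equiv1$ show.

\begin{thm}\label{thm:rips}
The homomorphism $\omega$ is surjective, and its kernel is the image of $\pi_1(Y_0)$. In particular, $G_\Delta$ acts transitively on $\Lambda\times\{0,1\}^L$, with finitely generated stabilizers.
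\end{thm}

\begin{proof}
Choose a maximal tree in $Y_0$, so that every directed edge represents an element of $\pi_1(Y)$. Let $N$ be the subgroup generated by the quiet edges, and write $e\equiv e'$ if $Ne=Ne'$. We repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] If two sides $e,e'$ of a square are directed towards their common corner, and the other two sides are quiet, then $e\equiv e'$.
\end{itemize}
An edge of a basic gate is quiet if it has weight $1$. For $\lambda\in S_j-\{1\}$, a \emph{$\lambda$-edge} is an edge of a basic gate, traversed in a direction in which it has weight $\lambda$.

\smallskip
\noindent\textbf{Step 1.} \emph{Any two $\lambda$-edges ending at the same vertex $b$ are equivalent.}

For $s\in C\subseteq L$ with $|C|=r+1$, say that such an edge has \emph{type} $(C,s)$ if its gate has support $C$ and acts as $u(\lambda^{[b|_C]},s)$. Every type occurs. By \eqref{eq:gauge} and $(*)$, edges of types $(C,s)$ and $(C,s')$ are equivalent when $s\ne s'$, and hence also when $s=s'$.

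Let $e$ be any $\lambda$-edge ending at $b$, and let its gate have support $C$ and clock $a$. After replacing $h$ by $h^{-1}$ if necessary, this gate acts as $u(p,a)$, where
\[
p(y)=h(y_l)^{[\pi][y_a=b_a]},\qquad |\pi|=r-1,\qquad b\text{ extends }\pi,\qquad h(b_l)=\lambda .
\]
Pick $s\in\dom\pi$ and $a'\notin C$, and put
\[
p'(y)=\lambda^{-[\pi][y_l=b_l][y_{a'}\ne b_{a'}]} .
\]
Then $u(p',a')$ provides a $\lambda$-edge $e'$ ending at $b$, of type $((C-\{a\})\cup\{a'\},a')$. Let $e''$ be an edge of the auxiliary gate $w=u(p'p,s)$ ending at $b$.

The function $p'p$ is trivial wherever $y$ agrees with $b+e_a$ on $\{l,a,a'\}$, since both factors are trivial there. It is also trivial wherever $y$ agrees with $b+e_{a'}$ on $\{l,a,a'\}$, since the factors cancel there. So the $w$-edges at $b+e_a$ and $b+e_{a'}$ are quiet. The edges of the two basic gates at $b+e_s$ are quiet as well. Two applications of $(*)$ give $e\equiv e''\equiv e'$.

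Thus every $\lambda$-edge ending at $b$ is equivalent to one that has a type. Within an equivalence class we may change the clock inside $C$, and exchange the clock for any coordinate outside $C$. These moves connect all types.

\smallskip
\noindent\textbf{Step 2.} \emph{The subgroup $N$ is normal.}

Let $e$ be a quiet edge from $b$ to $b'$, labelled $u$. We choose a basic gate $z=u(\lambda^{[b|_C]},s)$ adjacent to $u$. If $u$ is idle, this is possible by (R2). Otherwise $b$ extends a pattern $\delta$ silencing $u$, and we take $C\cap\supp u=\dom\delta$ and $s\notin\dom\delta$. Both gates preserve the set where $y$ extends $\delta$. On this set $u$ is a plain flip of a coordinate outside $C$, and off it $z$ is a plain flip of a coordinate outside $\supp u$. So $u$ and $z$ commute.

In either case a square gives $\gamma e=e'\gamma'$, where $e'$ is quiet and $\gamma,\gamma'$ are $\lambda$-edges ending at $b,b'$. Hence $N\gamma e=N\gamma'$. Applying this to the edges of the maximal tree and using Step 1, we see that all $\lambda$-edges lie in a single coset $N\gamma_\lambda$. It follows that $N\gamma_\lambda e=N\gamma_\lambda$ for every quiet edge $e$, so $\gamma N\gamma^{-1}\subseteq N$ for every $\lambda$-edge $\gamma$. The reverse of $\gamma$ is a $\lambda^{-1}$-edge, so $\gamma$ normalizes $N$.

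An auxiliary gate commutes with the basic gates $u(p,a)$ and $u(p',a')$, and it is silenced by the pattern $y_a\ne\alpha$, $y_{a'}\ne\alpha'$. So at most two squares express any of its edges through basic edges and a quiet edge. Hence basic and quiet edges generate $\pi_1(Y)$, and $N$ is normal.

\smallskip
\noindent\textbf{Step 3.} \emph{The weight map $\pi_1(Y)/N\to\Lambda$ is an isomorphism.}

The quotient is generated by the elements $\gamma_\lambda$; put $\gamma_1=1$. Suppose that $\lambda\mu=\nu$ in $S_j$. Take $p(y)=h(y_l)^{[\pi]}$ with $|\pi|=r$, $h(0)=\lambda$ and $h(1)=\nu$, and let $s\in\dom\pi$. Then $u(p,s)$ and $u(p,l)=u(\mu^{[\pi][y_l=1]},l)$ are commuting basic gates, and one of their squares gives $\gamma_\lambda\gamma_\mu=\gamma_\nu$. If $\lambda$ and $\mu$ lie in different factors of $\Lambda$, two basic gates with disjoint supports give $[\gamma_\lambda,\gamma_\mu]=1$. Hence $\lambda\mapsto\gamma_\lambda$ defines an epimorphism $\Lambda\to\pi_1(Y)/N$, and the weight map is its inverse.
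\end{proof}

\section{The graph and the subgroup}\label{S:graph}

In the Coxeter case put $A_0=A$ and $B_0=B$. In the Artin case let $A_0\leqslant A$ and $B_0\leqslant B$ be right angled Artin subgroups of finite index. Choose a transversal $T$ with $A=\bigsqcup_{\tau\in T}A_0\tau$. Fix a good set $S_P$ for $P$ that contains generators of $B$, and a good set $S\supseteq S_P$ for $Q$.

Let $L=\{1,\dots,30\}$, $I=L\cup\{0\}$ and $\Omega=Q^I$, with base point $\one=(1,\dots,1)$. We call the elements of $I$ \emph{registers}, and write $\beta(x)=(\beta(x_i))_{i\in L}$ for $x\in\Omega$.

The group $Q$ is generated by involutions $q_1,\dots,q_d$, $d\ge2$, with $q_1$ not central. Let $F$ be the right angled group on $d$ isolated vertices. For $k\in L$, let $F_k$ be a copy of $A_0*F$, and let $\varphi_k\colon F_k\to Q$ be the epimorphism given by the inclusion of $A_0$ and by $q_1,\dots,q_d$. Let $F_0$ be the right angled group of a cycle of length $2d+2$, and let $\varphi_0\colon F_0\to Q$ be an arbitrary epimorphism.

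Our graph has three kinds of vertices. Each changes only the coordinates mentioned.

\begin{itemize}
\item \emph{Left vertices} on a register $k\in I$ are the standard generators $v$ of $F_k$. They act by $x_k\mapsto\varphi_k(v)^{-1}x_k$.
\item \emph{Slice vertices} on a register $k\in L$. For each $\tau\in T$ we take a separate copy of the standard generators $v$ of $B_0$. They have domain $\{x\mid x_k\in\tau P\}$, on which they act by $\tau p\mapsto\tau v^{-1}p$ in the $k$-th coordinate.
\item \emph{Gates with target $j\in I$} are all gates of rank $6$ over $S$ with support in $L-\{j\}$. A gate with clock $s$ multiplies $x_j$ on the right by its weight at $\beta(x)$, and multiplies $x_s$ by $t$.
\end{itemize}
Gates act as involutions. Each has at least $4$ selectors and at most $8$ registers in its support. If neither of two gates has its target in the support of the other, then whether they commute depends only on their weights, exactly as in Section \ref{S:rips}.

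For each three-element set $J\subseteq I$ containing $0$, the \emph{chart} $V_J$ consists of
\begin{itemize}
\item all left vertices on the registers in $J$;
\item the generators of $A_0$ and the slice vertices on the registers outside $J$;
\item the gates with support disjoint from $J$ that have target in $J$ or are gates over $S_P$.
\end{itemize}
By \eqref{eq:bit}, the generators of $A_0$ and the slice vertices preserve bits. They commute with right multiplication by $P$, which preserves their domains. So, within a chart, every gate commutes with every left or slice vertex and preserves its domain.

We first define a graph $\Gamma_0$ on these vertices. Left or slice vertices on different registers are adjacent. On the same register, they are adjacent only if they are adjacent generators of $F_k$ or of the same copy of $B_0$. A gate is adjacent to another vertex if the two commute on $\Omega$ and lie in a common chart. Every vertex and every edge of $\Gamma_0$ lies in a chart.

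Next we add some edges. Let $u$ be a gate with target $j$, let $\delta$ be a pattern silencing $u$, and let $k\in\supp u-\dom\delta$. Put $L_u=L-(\supp u\cup\{j\})$, so that $|L_u|\ge21$. Take all gates of rank $6-|\delta|$ over $S$ with support in $L_u$, replace $\pi$ by $\pi\cup\delta$ in their data, and give them target $k$. This produces a set $\cZ(u,\delta,k)$ of gates of rank $6$.

\begin{lemma}\label{lem:cross}
The gate $u$ commutes with every $z\in\cZ(u,\delta,k)$.
\end{lemma}

\begin{proof}
Both gates preserve the set of $x$ for which $\beta(x)$ extends $\delta$. On this set, $u$ just multiplies a coordinate outside $\supp z$ by the central element $t$. Off this set, $z$ just multiplies a coordinate in $L_u$ by $t$.
\end{proof}

Let $\Gamma$ be obtained from $\Gamma_0$ by joining $u$ to all of $\cZ(u,\delta,k)$, for every such triple $(u,\delta,k)$. The graph $\Gamma$ is finite and does not depend on $\varphi_0$. We have partial actions of $\Gamma_0$ and $\Gamma$ on $\Omega$. Their complexes $X_0\subseteq X$ have the same $1$-skeleton, which is connected because the left vertices act transitively. Using Lemma \ref{lem:inj}, we set
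\[
G=G_\Gamma,\qquad H=H(\varphi_0)=\pi_1(X,\one)\leqslant G .
\]
Since $\Omega$ is infinite, $H$ has infinite index in $G$.

\section{Finite presentability of the subgroup}\label{S:fp}

\begin{lemma}\label{lem:X0}
The group $\pi_1(X_0)$ is finitely presented.
\end{lemma}

\begin{proof}
The subcomplexes $X_0(V_J)$ cover $X_0$. Let $W=V_{J_1}\cap\dots\cap V_{J_q}$ with $q\le3$. By Lemma \ref{lem:union}, it suffices to show that $X_0(W)$ is $1$-finite, and that it is $2$-finite when $q=1$.

Put $J=\bigcap J_i$ and $J'=\bigcup J_i$. Then $W$ is the join of three sets:
\begin{itemize}
\item $W_1$, the generators of $A_0$ on registers outside $J$ and the slice vertices on registers outside $J'$;
\item $W_2$, the left vertices on registers in $J$;
\item $W_3$, the gates with support in $L-J'$ that have target in $J$ or are gates over $S_P$.
\end{itemize}

Each component of $X_0(W_1)$ is the $2$-skeleton of a product with one factor for each register $k$. The factor is a point if $k\in J$, and a Cayley complex of $A_0$ if $k\in J'-J$. If $k\notin J'$, it is a Cayley complex of $B_0$ with a Cayley complex of $A_0$ attached at each vertex, because each coset $A_0x$ meets $TP$ exactly once. So these components are simply connected, and Lemma \ref{lem:collapse} reduces the problem to the action of $G_{W_2}\times G_{W_3}$ on the set $\overline\Omega$ of components.

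Let $\Lambda=Q^J\times P^{J'-J}$. Record $x_k$ for $k\in J$, the $P$-part of $x_k\in AP$ for $k\in J'-J$, and $\beta(x_k)$ for $k\notin J'$. This defines an equivariant finite-to-one surjection
\[
\overline\Omega\to\Lambda\times\{0,1\}^{L-J'} .
\]
It is therefore enough to show that the action on the right-hand side is transitive, with stabilizers that are finitely generated, and finitely presented when $q=1$.

The action of $W_3$ on this set satisfies (R1) and (R2), with $r=6$ and $|L-J'|\ge24$. The idle vertices are the gates with target outside $J'$. By \eqref{eq:bit} such a gate only permutes the bit strings, and it involves at most $9$ registers. By Theorem \ref{thm:rips}, $G_{W_3}$ acts transitively with finitely generated stabilizers. A stabilizer in $G_{W_2}\times G_{W_3}$ is an extension of $G_{W_2}$ by such a group, so it is finitely generated.

If $q=1$, then $\Lambda=Q^J$. The stabilizer of $(1,0)$ is then the fibre product of the epimorphisms $\prod_{k\in J}F_k\to Q^J$ and $\omega\colon\pi_1(Y)\to Q^J$. It is finitely presented by Theorems \ref{thm:123} and \ref{thm:rips}.
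\end{proof}

\begin{prop}\label{prop:fp}
The group $H$ is finitely presented.
\end{prop}

\begin{proof}
Fix one of the finitely many triples $(u,\delta,k)$. Let $j$ be the target of $u$, let $\cZ=\cZ(u,\delta,k)$, and let $\link_0(u)$ be the set of neighbours of $u$ in $\Gamma_0$. By Lemma \ref{lem:X0}, it suffices to show that, after attaching to $X_0$ finitely many of the squares labelled $[u,z]$, $z\in\cZ$, the boundaries of all such squares become null-homotopic.

The permutation $u$ induces an automorphism of $X'=X_0(\cZ\cup\link_0(u))$. At any stage of the attaching process, call a path $\gamma$ in $X'$ \emph{flat} if $\gamma$, its image $\gamma u$, and the two $u$-edges joining their ends form a null-homotopic loop. Flatness is preserved by concatenation, by reversal, and by homotopy in $X'$ with fixed endpoints. Edges labelled by $\link_0(u)$ are flat, and any single $\cZ$-edge can be made flat by attaching one square. We must make all $\cZ$-edges flat.

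If $v\in\link_0(u)$ is adjacent in $\Gamma_0$ to $z\in\cZ$, and $x\in\Omega_v$, then $(x,z)$ is flat if and only if $(xv,z)$ is flat. This applies, for every $z\in\cZ$, to the left vertices on the registers $0$ and $j$, to all generators of $A_0$, and to the slice vertices on registers other than $j$ and $k$. These vertices move every coordinate except the $k$-th into a fixed finite set $E\subseteq Q$, which we choose with $Et=E$. So we need only consider $\cZ$-edges at points of
\[
\Omega'=\{x\in\Omega\mid x_i\in E\text{ for all }i\ne k\}.
\]

\emph{Case 1: points $x\in\Omega'$ for which $\beta(x)$ does not extend $\delta$.}
Fix $z\in\cZ$, and choose $i\in\dom\delta$ with $\beta(x_i)\ne\delta(i)$. Let $C$ consist of $i$ and six registers in $L_u-\supp z$, and let $s\in C-\{i\}$. For $\lambda\in S_P\cap B$, consider the basic gate $z'=u(\lambda^{-[\beta(x)|_C]},s)$ with target $k$.

This gate commutes with $u$, because right multiplication by $B$ preserves bits and $C$ contains neither the clock nor the target of $u$. It commutes with $z$, because for each value of the $i$-th bit one of $z,z'$ is a plain flip outside the support of the other. Each of the two pairs lies in a chart, so $z'$ is adjacent in $\Gamma_0$ to both $u$ and $z$.

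The gate $z'$ multiplies $x_k$ by $\lambda$, preserves $\Omega'$ and fixes $x_i$. Using such gates and the generators of $A_0$, we can move $x_k$ into the finite set $TZ$. So finitely many squares suffice in this case.

\emph{Case 2: points $x\in\Omega'$ for which $\beta(x)$ extends $\delta$.}
These points form a finite union $\Omega''$ of copies of $Q\times\{0,1\}^{L_u}$. On each copy, $\cZ$ acts as the set of all gates of rank $6-|\delta|\ge3$ over $S$. Two members of $\cZ$ that commute there commute on all of $\Omega$, and so they are adjacent in $\Gamma_0$. Hence Theorem \ref{thm:rips} applies.

Let $X''\subseteq X'$ be the subcomplex on $\Omega''$ labelled by $\cZ$ and by the generators of $A_0$ on the register $k$. It has finitely many components. Their fundamental groups are stabilizers in $A_0\times G_{\cZ}$, where $\cZ$ spans a full subgraph of $\Gamma_0$. By Theorem \ref{thm:rips}, they are extensions of $A_0$ by finitely generated groups. Thus $X''$ is $1$-finite.

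The generators of $A_0$, and the members of $\cZ$ whose function $h$ takes values in $S_P\cap B$, lie in $\link_0(u)$. Their edges form a subgraph of $X''$ that contains every vertex. It has finitely many components, because $A_0\backslash Q/B$ is finite. We can add finitely many edges to this subgraph so that, in each component of $X''$, it is connected and carries the fundamental group. Once the added edges are flat, every path in $X''$ is flat.
\end{proof}

\section{Finite quotients of the subgroup}\label{S:prof}

Let $\Phi$ be a finite group. A \emph{cocycle} $c$ assigns to each edge $(x,v)$ of $X$ an element $c(x,v)\in\Phi$, so that the product around every $2$-cell is trivial. It defines a homomorphism $H\to\Phi$, and every homomorphism arises in this way. For a function $g\colon\Omega\to\Phi$ with $g(\one)=1$, the \emph{equivalent} cocycle $g(x)c(x,v)g(xv)^{-1}$ defines the same homomorphism.

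\begin{prop}\label{prop:const}
Every cocycle is equivalent to one for which $c(x,v)$ depends only on $v$.
\end{prop}

\begin{proof}
\textbf{Step 1: left vertices.}
Lift each vertex $v$ to $\Omega_v\times\Phi$ by $(x,g)v=(xv,g\,c(x,v))$. Lifts of adjacent vertices commute, and all lifts commute with left multiplication on $\Phi$.

Fix $k\in I$, and let $\widetilde F_k$ be the group of permutations of $\Omega\times\Phi$ induced by $F_k$. The left vertices on the other registers and the gates with target $k$ are adjacent to all generators of $F_k$, and together they act transitively on $\Omega$. An element of $\ker\varphi_k$ acts as $(x,g)\mapsto(x,g\psi(x))$ for some function $\psi$. It commutes with the lifts of this transitive family, so it is determined by $\psi(\one)$. Hence the image $M_k$ of $\ker\varphi_k$ in $\widetilde F_k$ is finite. By Lemma \ref{lem:nofin}(b), $\widetilde F_k=M_k\times Q_k$ with $Q_k\cong Q$.

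The groups $Q_k$ commute, and their direct product acts simply transitively on $\Omega$. So the orbit of $(\one,1)$ is the graph of a function $g\colon\Omega\to\Phi$. Passing to the corresponding equivalent cocycle, we may assume that every $Q_k$ preserves the $\Phi$-coordinate. Each $M_k$ commutes with all the $Q_i$, so its functions $\psi$ are constant. Therefore $c(x,v)$ is independent of $x$ for every left vertex $v$.

Moreover, if a vertex $w$ is adjacent to all generators of $F_i$, then its lift commutes with $Q_i$, so $c(x,w)$ does not depend on $x_i$. Thus
\begin{equation}\label{eq:local}
\begin{gathered}
c(x,u)\text{ depends only on }(x_i)_{i\in\supp u}\text{ for a gate }u;\\
c(x,w)\text{ depends only on }x_k\text{ for a slice vertex $w$ on the register }k.
\end{gathered}
\end{equation}

\smallskip
\noindent\textbf{Step 2: quiet edges of gates.}
Let $\delta$ silence a gate $u$, let $k\in\supp u-\dom\delta$, and suppose that $\beta(x)$ extends $\delta$. Given $\lambda\in S$, choose $z\in\cZ(u,\delta,k)$ with weight $\lambda$ at $\beta(x)$. Since $k\notin\supp z$, neither this weight nor $c(x,z)$ depends on $x_k$. The gate $u$ changes no coordinate in $\supp z$, so $c(xu,z)=c(x,z)$. The square labelled $[u,z]$ therefore gives
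\[
c(xz,u)=c(x,z)^{-1}\,c(x,u)\,c(x,z).
\]
On $\supp u$, the point $xz$ differs from $x$ only in that $x_k$ is replaced by $x_k\lambda$. By \eqref{eq:local} and Lemma \ref{lem:nofin}(a), $c(x,u)$ does not depend on $x_k$.

So, on the set $\Omega_\delta$ where $\beta(x)$ extends $\delta$, the value $c(x,u)$ depends only on the coordinates in $\dom\delta$. Let $\delta'$ be a silencing pattern with domain disjoint from $\dom\delta$. For any $x\in\Omega_\delta$ and $x'\in\Omega_{\delta'}$, some point agrees with $x$ on $\dom\delta$ and with $x'$ on $\dom\delta'$. Hence $c(x,u)=c(x',u)$.

The selectors give at least four disjoint silencing patterns of size one, and every silencing pattern is disjoint from one of them. So there is an element $f(u)\in\Phi$ such that $c(x,u)=f(u)$ whenever $\beta(x)$ extends a pattern silencing $u$.

\smallskip
\noindent\textbf{Step 3: all edges of gates.}
Fix $j\in I$ and $x\in\Omega$, and let $\Delta$ be the full subgraph of $\Gamma_0$ on the gates with target $j$. Let $x_j$ vary over $Q$, and let each $x_i$, $i\in L-\{j\}$, vary over $\{x_i,x_it\}$. This gives a copy of $Q\times\{0,1\}^{L-\{j\}}$ on which $\Delta$ acts as in Theorem \ref{thm:rips}. By \eqref{eq:local}, $c$ descends to a cocycle on the finite complex $Y$.

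Any two adjacent vertices of $\Delta$ have a square with four quiet sides. Indeed, we may choose a selector of each, distinct from each other and from both clocks, and give these selectors their silencing values. In the Coxeter case each gate also has a disc with quiet boundary. Hence $(y,u)\mapsto f(u)$ is a cocycle on $Y$ as well.

The two cocycles agree on $Y_0$. By Theorem \ref{thm:rips}, the two resulting homomorphisms $\pi_1(Y)\to\Phi$ agree on $\ker\omega$. Their equalizer has finite index, and $\pi_1(Y)/\ker\omega\cong Q$ has no proper subgroup of finite index. So the homomorphisms coincide. Every edge of $Y$ can be completed to a based loop by paths in $Y_0$, so the cocycles coincide too. Thus $c(x,u)=f(u)$ for every gate $u$ and every $x$.

\smallskip
\noindent\textbf{Step 4: slice vertices.}
Let $w$ be a slice vertex with domain $\{x\mid x_k\in\tau P\}$, and write $c(x,w)=\psi(x_k)$. For $\lambda\in S_P$, take a basic gate $z$ over $S_P$ with target $k$ that has $\lambda$ among its weights. It is adjacent to $w$. For a given $x_k$, the other coordinates can be chosen so that its weight is $\lambda$, and also so that its weight is $1$. The two corresponding squares give
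\[
\psi(x_k\lambda)=f(z)^{-1}\psi(x_k)f(z)=\psi(x_k).
\]
Hence $\psi$ is constant on $\tau P$.
\end{proof}

\begin{cor}\label{cor:groth}
The group $H$ is a Grothendieck subgroup of $G$.
\end{cor}

\begin{proof}
It suffices to show that restriction $\Hom(G,\Phi)\to\Hom(H,\Phi)$ is bijective for every finite group $\Phi$. By Proposition \ref{prop:const}, any homomorphism $H\to\Phi$ is given by a cocycle $c(x,v)=f(v)$. Every defining relator of $G$ labels a $2$-cell of $X$, so $f$ defines a homomorphism $G\to\Phi$ extending the given one.

Suppose that $f,f'\colon G\to\Phi$ agree on $H$. Then $g(x)=f(\gamma)^{-1}f'(\gamma)$ does not depend on the choice of the path $\gamma$ from $\one$ to $x$, and $g(xv)=f(v)^{-1}g(x)f'(v)$ for every edge $(x,v)$. Applying Lemma \ref{lem:nofin}(a) to the left vertices on each register, we see that $g$ is constant. So $g\equiv1$ and $f=f'$.
\end{proof}

\section{Proofs of Theorems A, B and C}\label{S:proofs}

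To distinguish the groups $H(\varphi_0)$ we follow Bridson \cite{Bri}: we recover $\ker\varphi_0$ from centralizers and use the finiteness of an outer automorphism group.

\begin{lemma}\label{lem:normal}
Let $\Delta$ be a finite irreducible graph with at least three vertices, and let $U\leqslant G_\Delta$ surject onto $(\Z/2)^{V\Delta}$ under the natural map. If two normal subgroups of $U$ commute, then one of them is trivial.
\end{lemma}

\begin{proof}
The group $U$ lies in no proper parabolic subgroup. Y. Antol\'in and A. Minasyan \cite[Cor. 3.15]{AM} proved that, for irreducible $\Delta$, the normalizer of a non-trivial subgroup of a proper parabolic subgroup again lies in a proper parabolic subgroup. Finite subgroups are conjugate into subgroups generated by cliques. So $U$ has no non-trivial finite normal subgroup. As $U$ is not $2$-generated, it is therefore not virtually cyclic.

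By a theorem of Minasyan and D. Osin \cite[Thm. 2.12]{MO}, a subgroup of $G_\Delta$ that is neither virtually cyclic nor contained in a proper parabolic subgroup is acylindrically hyperbolic. This property passes to infinite normal subgroups, and a group with this property is neither abelian nor a direct product of two infinite groups \cite{Osi}. If $N_1,N_2\lhd U$ commute, then $N_1\cap N_2$ is abelian and normal, hence trivial. So $N_1\times N_2$ is normal in $U$, and one of its factors is finite, hence trivial.
\end{proof}

The left vertices on the register $0$ are adjacent to all remaining vertices. Hence $G=F_0\times G_{\Gamma_1}$, where $\Gamma_1$ is the full subgraph on the remaining vertices.

The graph $\Gamma_1$ is irreducible. Indeed, a generator of the free factor $F\leqslant F_k$ is not adjacent to any other left or slice vertex on the register $k$, nor to any gate whose support contains $k$. Any two registers in $L$ lie in the support of a common gate, so the complement of $\Gamma_1$ is connected.

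\begin{lemma}\label{lem:iso}
If $H(\varphi_0)\cong H(\varphi_0')$, then some automorphism of $F_0$ maps $\ker\varphi_0'$ onto $\ker\varphi_0$.
\end{lemma}

\begin{proof}
Write $H=H(\varphi_0)$, $R=H\cap F_0=\ker\varphi_0$ and $K=H\cap G_{\Gamma_1}$, and use primes for the corresponding objects for $\varphi_0'$. The complex $X(V\Gamma_1)$ is connected, so the projection to $F_0$ induces an isomorphism $H/K\cong F_0$. We have $R\ne\{1\}$, since $F_0$ is residually finite and $Q$ is not. A cycle of length at least $5$ is irreducible, so $R$ has trivial centralizer in $F_0$ by Lemma \ref{lem:normal}. Thus $K$ is the centralizer of $R$ in $H$.

Let $\theta\colon H'\to H$ be an isomorphism, and let $\rho\colon G\to G_{\Gamma_1}$ be the projection. By Corollary \ref{cor:groth}, $\rho(H)$ surjects onto $(\Z/2)^{V\Gamma_1}$. Since $|V\Gamma_1|\ge30d>2d+2$, the group $\rho(H)$ is not a quotient of $H'/K'\cong F_0$. So $\rho\theta(K')\ne\{1\}$, and Lemma \ref{lem:normal} gives $\rho\theta(R')=\{1\}$. This means that $\theta(R')\subseteq R$, and by symmetry $\theta(R')=R$. Taking centralizers, we get $\theta(K')=K$. The induced isomorphism $H'/K'\to H/K$ is the required automorphism.
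\end{proof}

\begin{proof}[Proofs of Theorems A and B]
For every epimorphism $\varphi_0\colon F_0\to Q$, the group $H(\varphi_0)$ is a finitely presented Grothendieck subgroup of the same group $G$, by Proposition \ref{prop:fp} and Corollary \ref{cor:groth}.

Send every second vertex of the cycle to $1$, and send the other $d+1$ vertices to $q_1,\dots,q_d,q$, where $q$ is a conjugate of $q_1$. There are infinitely many choices of $q$, because $q_1$ is not central and $Q$ has no proper subgroup of finite index. Different choices give different kernels, because an automorphism of $Q$ fixing $q_1,\dots,q_d$ is trivial.

The group $\Out(F_0)$ is finite, as the cycle has length at least $5$; see \cite{Lau} for the Artin case and \cite{GPR} for the Coxeter case. So each $\Aut(F_0)$-orbit of normal subgroups is finite. By Lemma \ref{lem:iso}, the groups $H(\varphi_0)$ fall into infinitely many isomorphism classes.
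\end{proof}

\begin{proof}[Proof of Theorem C]
Repeat the construction of Section \ref{S:graph} without the register $0$, indexing the charts by the two-element subsets of $L$. The proofs in Sections \ref{S:fp} and \ref{S:prof} make no use of the existence of this register, so they apply unchanged. The resulting graph is irreducible by the argument given for $\Gamma_1$, and $H$ has infinite index as before.
\end{proof}

\end{document}
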